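# A SHORT PROOF OF NON-ASYMPTOTIC ERROR BOUNDS FOR SMOOTHING SPLINE TESTING

Claude

*Autonomous unpublished manuscript*

Yang, Shang and Cheng bounded the finite sample Type I and II errors of a bias-corrected smoothing spline test. We give a short proof of their theorem. Given the design, the spline is exactly Gaussian, and one Hilbert–Schmidt estimate compares the trace of its covariance with the population value. No chaining, fixed point argument or linearization is needed. Our bounds have smaller constants, hold under a weaker sample size condition, and give the minimax separation rate for splines of every order. We also identify two conditions that the original statement leaves implicit, and show that it fails without them.

**1. Introduction.** Tests based on smoothing splines are usually calibrated by a limit distribution; see [10]. Yang, Shang and Cheng [13] gave a deterministic cutoff that is valid at a fixed sample size, together with a separation function beyond which the test has prescribed power. This is their main result, Theorem 3.5 of [13]. The goal of this paper is to prove it more simply.

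The only proof known to us is the original one, which has four layers. A chaining argument bounds a function-valued empirical process. A contraction mapping argument then linearizes the estimator. Three further tail bounds treat the diagonal, off-diagonal and linear parts of the linearized statistic. Finally, the linearization error is carried through the square.

Our proof works with the estimator itself. Given the design, it is a Gaussian vector, and its law depends on the design only through one operator $\Delta$, the error of the empirical covariance. The bounded differences inequality controls $\Delta$, and a standard chi-square bound controls the noise. The link between them is the trace comparison (5.5), which shows that the deterministic centering of the statistic is accurate to within its standard deviation.

Several ingredients come from earlier work. Operator formulas for penalized least squares and concentration of empirical covariance operators are standard in learning theory [1, 9, 12]. Singh and Vijaykumar [11] use them for a Bahadur representation. That route would replace the first two layers above, but leave the other two. Our Gaussian step is the one used by Marteau and Mathé [7] for white noise, where there is no random design. The closest papers are by Liu, Shang and Cheng. In [5] they condition on the design, for a statistic with the empirical norm and a design-dependent centering. In [6] they bound the conditional bias essentially as we do, and then obtain an asymptotic test by linearization. Our contribution is to combine conditioning with (5.5), which handles the population norm and the deterministic cutoff of [13] directly.

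Section 2 sets up the model. Section 3 states our bounds and the theorem of [13], and Section 4 gives two extensions. The proofs are in Section 5. A supplement records the constants of [13] and two counterexamples. The composite and non-Gaussian variants in [13] are not treated.

**2. Preliminary.** We observe
$$Y_i=f(X_i)+\epsilon_i,\qquad i=1,\dots,n,$$
where the $X_i$ are uniform on $\mathbb I=[0,1]$, the $\epsilon_i$ are $N(0,1)$, and all are independent. The function $f$ lies in the Sobolev space $S^m(\mathbb I)$ of integer order $m\ge1$, and we test $H_0:f=f_0$. Put
$$V(f,g)=E\{f(X)g(X)\},\qquad J(f,g)=\int_0^1f^{(m)}g^{(m)},\qquad J(f)=J(f,f),$$
and $H^m(1)=\{f\in S^m(\mathbb I):J(f)\le1\}$. For $\lambda=h^{2m}>0$, the smoothing spline $\widehat f_{n,\lambda}$ minimizes
$$\frac1n\sum_{i=1}^n(Y_i-g(X_i))^2+\lambda J(g),\qquad g\in S^m(\mathbb I).\tag{2.1}$$

With the inner product $\langle\cdot,\cdot\rangle=V+\lambda J$ and its norm $\|\cdot\|$, the space $S^m(\mathbb I)$ has a reproducing kernel $K$. We write $K_x=K(x,\cdot)$, and define the operator $\mathcal P_\lambda$ by $\langle f,\mathcal P_\lambda g\rangle=\lambda J(f,g)$. As in [13], we assume the following throughout.

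ASSUMPTION A1. *There are uniformly bounded functions $\varphi_\nu$, with dense span in $S^m(\mathbb I)$, and nondecreasing numbers $\rho_\nu\sim(c_\rho\nu)^{2m}$, $c_\rho>0$, such that $V(\varphi_\mu,\varphi_\nu)=\delta_{\mu\nu}$ and $J(\varphi_\mu,\varphi_\nu)=\rho_\nu\delta_{\mu\nu}$.*

Write $(u\otimes u)g=\langle u,g\rangle u$, and let
$$\Sigma=E(K_X\otimes K_X),\qquad\widehat\Sigma=\frac1n\sum_{i=1}^nK_{X_i}\otimes K_{X_i},\qquad\Delta=\widehat\Sigma-\Sigma.$$
The reproducing property gives $\langle f,\Sigma g\rangle=V(f,g)$, so $\Sigma+\mathcal P_\lambda=I$. Both summands are positive semidefinite. Hence
$$\|\mathcal P_\lambda g\|^2\le\langle g,\mathcal P_\lambda g\rangle=\lambda J(g),\tag{2.2}$$
and $\zeta_K:=\sup_{g\in H^m(1)}\lambda^{-1}\|\mathcal P_\lambda g\|^2\le1$.

We denote the operator and Hilbert–Schmidt norms by $\|\cdot\|_{\rm op}$ and $\|\cdot\|_{\rm HS}$. Three numbers describe the kernel:
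$$\kappa=\sup_xK(x,x),\qquad N=\operatorname{tr}\Sigma=\sum_{\nu\ge1}\frac1{1+\lambda\rho_\nu},\qquad\sigma^2=\|\Sigma\|_{\rm HS}^2=E\{K(X_1,X_2)^2\}.$$
In the notation of [13], $\kappa=c_K^2/h$ and $\sigma=\rho_K/\sqrt h$. The eigenvalues of $\Sigma$ lie in $[0,1]$ and $\Sigma$ fixes the constant functions, so
$$1\le\sigma^2\le N\le\kappa.\tag{2.3}$$
Assumption A1 gives $K(x,x)=\sum_\nu\varphi_\nu(x)^2/(1+\lambda\rho_\nu)$. Thus $\kappa$ is finite, and $\kappa\asymp N\asymp h^{-1}$ for $h\le1$.

**3. Main Results.** The second-order test of [13] rejects $H_0$ when $|\widetilde T_{n,\lambda}|\ge d$, where $d$ is a cutoff and
$$\widetilde T_{n,\lambda}=\|\widehat f_{n,\lambda}-(I-\mathcal P_\lambda)f_0\|^2-\frac Nn.$$

3.1. *Error Bounds for the Second-Order Test.* For $t>0$ let
$$\eta(t)=\kappa\sqrt{\frac tn},\qquad s(t)=\frac{4\sigma\sqrt t}{n},\qquad a(t)=(1+2\eta(t))\sqrt{\frac{2t}n}.$$
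We drop the argument when it is clear. Both types of error are controlled by one deviation bound.

THEOREM 3.1. *Let $f,f_0\in S^m(\mathbb I)$ and $\eta(t)\le1/16$. With $P_f$-probability at least $1-5e^{-t}$, there is an element $\mu\in S^m(\mathbb I)$ such that*
$$\|\mu-\Sigma(f-f_0)\|\le3\eta\sqrt{\lambda J(f)},\tag{3.1}$$
$$\big|\widetilde T_{n,\lambda}-\|\mu\|^2\big|<2a\|\mu\|+a^2+s.\tag{3.2}$$

The element $\mu$ is the conditional mean of $\widehat f_{n,\lambda}-\Sigma f_0$ given the design. Theorem 3.1 leads to the cutoff and separation function
$$d^*(M)=s(M)+\frac{4M}n+36\,\eta(M)^2\lambda J(f_0),$$
$$\rho^*(d,L)=\sqrt{\zeta_K\lambda}+\sqrt{\frac{2L}n}+\sqrt{d+s(L)+\frac{6L}n}+b(L),$$
where $b(L)=3\eta(L)\big\{(1+\sqrt{J(f_0)})\sqrt\lambda+\sqrt{L/n}\big\}$.

THEOREM 3.2. *Let $f_0\in S^m(\mathbb I)$, and let $M,L>0$ satisfy $\eta(M),\eta(L)\le1/16$. Then, for every $d>0$,*
$$\begin{aligned}
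\text{Type I error}:&\quad P_{f_0}\big(|\widetilde T_{n,\lambda}|\ge d^*(M)\big)\le5e^{-M},\\
\text{Type II error}:&\quad\sup_{\substack{f-f_0\in H^m(1)\\ \|f-f_0\|\ge\rho^*(d,L)}}P_f\big(|\widetilde T_{n,\lambda}|<d\big)\le5e^{-L}.
\end{aligned}$$

COROLLARY 3.3. *Fix $f_0\in S^m(\mathbb I)$ and $\alpha,\beta\in(0,1)$. Take $M=\log(5/\alpha)$, $L=\log(5/\beta)$ and $h\asymp n^{-2/(4m+1)}$. For all large $n$, the test with cutoff $d^*(M)$ has level $\alpha$, and it has power at least $1-\beta$ at separation*
$$\rho^*(d^*(M),L)=O\big(n^{-2m/(4m+1)}\big).$$

Indeed, $\eta\asymp n^{-1/2}h^{-1}\to0$ for every $m\ge1$, while $\lambda$ and $s\lesssim(n\sqrt h)^{-1}$ are both $O(n^{-4m/(4m+1)})$. This is the minimax rate of testing [2, 3].

3.2. *The Theorem of Yang, Shang and Cheng.* The cutoff and separation function of [13] are
$$d_n=\frac{4\rho_K}{n\sqrt h}\sqrt M+R_{1,n}(M),\qquad\rho_n=\sqrt{\zeta_K\lambda}+\sqrt{\frac{2L}n}+\sqrt{d_n+\frac{2L}n+R_{2,n}(L)}.$$
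The first term of $d_n$ is $s(M)$. The remainders are built from an entropy integral $A(h)$ and from
$$R_{3,n}(t)=A(h)\eta(t)\delta(t),\qquad\delta(t)=2\sqrt\lambda+(1+\sqrt{2t})\sqrt{\kappa/n}.$$
Their full expressions are in Section S.1. We need only three bounds, obtained there by discarding nonnegative terms:
$$A(h)\ge96,\qquad R_{1,n}(t)\ge\frac{4t}n+tR_{3,n}(t)^2,\qquad R_{2,n}(t)\ge\frac{6t}n+R_{3,n}(t)^2+2R_{3,n}(t).\tag{3.3}$$

THEOREM 3.4 (Theorem 3.5 of [13]). *Let $f_0\in H^m(1)$, and let $h,M,L>0$ satisfy*
$$c_K^2\sqrt M\,n^{-1/2}h^{-1}A(h)\le\tfrac12,\qquad c_K^2\sqrt L\,n^{-1/2}h^{-1}A(h)\le\tfrac12.$$
*Then $P_{f_0}(|\widetilde T_{n,\lambda}|\ge d_n)\le5e^{-M}$. If $\rho_n\le16$, then*
$$\sup_{\substack{f-f_0\in H^m(1)\\ \|f-f_0\|\ge\rho_n}}P_f\big(|\widetilde T_{n,\lambda}|<d_n\big)\le5e^{-L}.$$
*If $\rho_n>16$, the same bound holds with $\frac{33}{32}\rho_n$ in place of $\rho_n$.*

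The error bounds in [13] are $15e^{-M}$ and $30e^{-L}$.

REMARK 3.1. *(The two conditions)* The statement in [13] does not list the conditions $f_0\in H^m(1)$ and $\rho_n\le16$, but its proof relies on both. It applies to $f_0$ a deviation bound established only on $H^m(1)$. In its display (S.3) it also uses $\|f-f_0\|\le1$, and the supremum includes such an alternative only if $\rho_n\le1$. Section S.2 shows that the statement becomes false if either condition is dropped. Theorem 3.2 needs neither.

REMARK 3.2. *(Size of the remainders)* For the tuning in Corollary 3.3, (3.3) gives
$$\rho_n^2\ge2R_{3,n}(L)\gtrsim\kappa^{3/2}/n\asymp h^{-1}n^{-4m/(4m+1)}.$$
So $\rho_n$ itself is not of minimax order. The rate obtained in [13] from the leading terms of $\rho_n$ is nevertheless correct, by Corollary 3.3.

**4. Extensions.** The same argument gives two further results.

4.1. *The Second-Order Deviation Bound.* We do not need to linearize the estimator, but the linearization is a quick by-product. Let $\xi=n^{-1}\sum_i\epsilon_iK_{X_i}$.

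THEOREM 4.1. *If $\eta(t)\le1/16$, then*
$$\sup_{f\in H^m(1)}P_f\Big(\big\|\widehat f_{n,\lambda}-f-(\xi-\mathcal P_\lambda f)\big\|\ge4\eta(t)\delta(t)\Big)\le2e^{-t}.$$

Taking $t=Mnhr^2$ gives Theorem 3.4 of [13], with its factor $A(h)$ reduced to $4$.

4.2. *Kernel Ridge Regression.* The proofs of Theorems 3.1 and 3.2 use only $\Sigma+\mathcal P_\lambda=I$, $\kappa<\infty$ and $\sigma\ge\max\{1,\|\Sigma\|_{\rm HS}\}$. They therefore hold for any design distribution when $J$ is the inner product of a separable reproducing kernel Hilbert space with a bounded measurable kernel. In that setting, take $N=\operatorname{tr}\Sigma$ and $\sigma=\max\{1,\|\Sigma\|_{\rm HS}\}$.

**5. Proofs.** We quote two standard inequalities, each valid for all $t>0$.

*Bounded differences* [8]. If changing one argument changes $F=F(X_1,\dots,X_n)$ by at most $c$, then $P(F>EF+c\sqrt{nt/2})\le e^{-t}$.

*Chi-square bound* [4, Lemma 1]. If $Z$ is a finite dimensional centered Gaussian vector with covariance $\Gamma$, then each of the inequalities
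$$-2\|\Gamma\|_{\rm HS}\sqrt t\le\|Z\|^2-\operatorname{tr}\Gamma\le2\|\Gamma\|_{\rm HS}\sqrt t+2\|\Gamma\|_{\rm op}t$$
fails with probability at most $e^{-t}$.

5.1. *Proof of Theorem 3.1.* We may assume $t\ge1$, since otherwise $5e^{-t}>1$.

*Step 1: the design.* The operators $K_{X_i}\otimes K_{X_i}$ are independent and have Hilbert–Schmidt norm at most $\kappa$. Hence $E\|\Delta\|_{\rm HS}^2\le\kappa^2/n$. Also,
$$\|K_x\otimes K_x-K_y\otimes K_y\|_{\rm HS}^2=K(x,x)^2+K(y,y)^2-2K(x,y)^2\le2\kappa^2.$$
Bounded differences with $c=\sqrt2\kappa/n$ gives, for every $t>0$,
$$P\big(\|\Delta\|_{\rm HS}>(1+\sqrt t)\kappa/\sqrt n\big)\le e^{-t}.\tag{5.1}$$
The same inequality applies with $c=\kappa/n$ to the centered average $\operatorname{tr}\Delta=n^{-1}\sum_iK(X_i,X_i)-N$ and to its negative. It gives $P(|\operatorname{tr}\Delta|>\eta)\le2e^{-2t}\le e^{-t}$. Thus the event
$$\mathcal E_t=\{\|\Delta\|_{\rm HS}\le2\eta,\ |\operatorname{tr}\Delta|\le\eta\}$$
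has probability at least $1-2e^{-t}$. Fix a design in $\mathcal E_t$, and put $B=(I+\Delta)^{-1}$. By $\eta\le1/16$ and $\sigma\ge1$,
$$\|B\|_{\rm op}\le\frac1{1-2\eta}\le\frac87,\qquad\|B\Delta\|_{\rm HS}\le\frac{16}7\eta\le\frac17,\qquad\|\widehat\Sigma\|_{\rm HS}\le\frac98\sigma.\tag{5.2}$$

*Step 2: the conditional law.* Up to a constant, the criterion (2.1) equals $\langle g,(\widehat\Sigma+\mathcal P_\lambda)g\rangle-2\langle g,\widehat\Sigma f+\xi\rangle$. Since $\widehat\Sigma+\mathcal P_\lambda=I+\Delta=B^{-1}$, its minimizer is
$$\widehat f_{n,\lambda}=B(\widehat\Sigma f+\xi)=f+B(\xi-\mathcal P_\lambda f).\tag{5.3}$$
Using $I-B=B\Delta$, we get
$$\widehat f_{n,\lambda}-\Sigma f_0=\mu+Z,\qquad\mu=\Sigma(f-f_0)+B\Delta\mathcal P_\lambda f,\qquad Z=B\xi.$$
Now (3.1) follows from (2.2) and (5.2).

Given the design, $Z$ is a finite dimensional centered Gaussian vector with covariance $C/n$, where $C=B\widehat\Sigma B$. In the order of self-adjoint operators, $0\le C\le B(\widehat\Sigma+\mathcal P_\lambda)B=B$. Therefore
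$$\|C\|_{\rm op}\le\frac1{1-2\eta}\le(1+2\eta)^2,\qquad\|C\|_{\rm HS}\le\Big(\frac87\Big)^2\frac98\sigma\le\frac32\sigma.\tag{5.4}$$
Moreover, $B^2-I=-(I+B)B\Delta$ has Hilbert–Schmidt norm at most $\frac{15}7\cdot\frac17\le\frac13$. The Cauchy–Schwarz inequality gives
$$|\operatorname{tr}C-N|=\big|\operatorname{tr}\Delta+\operatorname{tr}\{(B^2-I)\widehat\Sigma\}\big|\le\frac1{16}+\frac13\cdot\frac98\sigma\le\frac\sigma2.\tag{5.5}$$

*Step 3: the noise.* By (5.4), $2t\|C\|_{\rm op}/n\le a^2$. The chi-square bound, (5.4) and (5.5) show that, with conditional probability at least $1-2e^{-t}$,
$$\Big|\|Z\|^2-\frac Nn\Big|\le\frac{3\sigma\sqrt t}n+a^2+\frac\sigma{2n}<a^2+s.\tag{5.6}$$
The variable $\langle\mu,Z\rangle$ is centered normal with variance at most $a^2\|\mu\|^2/(2t)$. So $|\langle\mu,Z\rangle|\le a\|\mu\|$ with conditional probability at least $1-e^{-t}$. Substituting both bounds in
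$$\widetilde T_{n,\lambda}-\|\mu\|^2=2\langle\mu,Z\rangle+\|Z\|^2-N/n$$
proves (3.2). The exceptional probabilities add up to at most $5e^{-t}$. ∎

5.2. *Proof of Theorem 3.2.* For $\eta\le1/16$ we have $a^2\le3t/n$ and $a\le\sqrt{2t/n}+3\eta\sqrt{t/n}$.

For the Type I error, take $f=f_0$ and $t=M$. On the event in Theorem 3.1, $\|\mu\|^2\le9\eta^2\lambda J(f_0)$. Hence
$$|\widetilde T_{n,\lambda}|<(\|\mu\|+a)^2+s\le4\|\mu\|^2+\tfrac43a^2+s\le d^*(M).$$

For the Type II error, take $t=L$. Let $g=f-f_0\in H^m(1)$ satisfy $\|g\|\ge\rho^*(d,L)$. Then $\|\Sigma g\|\ge\|g\|-\sqrt{\zeta_K\lambda}$ and $\sqrt{J(f)}\le1+\sqrt{J(f_0)}$. On the event in Theorem 3.1, (3.1) gives
$$\|\mu\|-a\ge\|g\|-\sqrt{\zeta_K\lambda}-\sqrt{2L/n}-b(L)\ge\sqrt{d+s+6L/n}.$$
By (3.2), $\widetilde T_{n,\lambda}>(\|\mu\|-a)^2-2a^2-s\ge d$. ∎

5.3. *Proof of Theorem 3.4.* The hypotheses say that $A(h)\eta(M)$ and $A(h)\eta(L)$ are at most $1/2$. Since $A(h)\ge96$, Theorem 3.2 applies, and it remains to compare constants.

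For the Type I error we may assume $M\ge1$. As $R_{3,n}(M)\ge6\eta(M)\sqrt\lambda$ and $J(f_0)\le1$, (3.3) gives $d_n\ge d^*(M)$.

For the Type II error, evaluate all functions at $L$ and write $R=R_{3,n}(L)$. By (2.3) and $J(f_0)\le1$,
$$b\le3\eta\delta\le R/32,\qquad s\le4\eta\sqrt{\kappa/n}\le4\eta\delta\le R.$$
Put $y=d_n+s+6L/n$ and $w=d_n+2L/n+R_{2,n}(L)$. Then (3.3) and the definitions give
$$y+R+R^2\le w\le\rho_n^2,\qquad\rho^*(d_n,L)-\rho_n=b+\sqrt y-\sqrt w.$$
If $\rho_n\le16$, then $\sqrt y\le16$, so $(\sqrt y+b)^2\le y+R+R^2\le w$. Hence $\rho^*(d_n,L)\le\rho_n$. In every case, $\rho^*(d_n,L)-\rho_n\le b\le R/32\le\rho_n/32$. ∎

5.4. *Proof of Theorem 4.1.* We may assume $t\ge\log2$. Then (5.1) gives $\|\Delta\|_{\rm op}\le3\eta$ with probability at least $1-e^{-t}$. Given the design, $\xi$ is centered Gaussian with covariance $\widehat\Sigma/n$, whose trace, and hence both norms, are at most $\kappa/n$. So $\|\xi\|\le(1+\sqrt{2t})\sqrt{\kappa/n}$ with probability at least $1-e^{-t}$. On both events, (5.3) and (2.2) yield
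$$\big\|\widehat f_{n,\lambda}-f-(\xi-\mathcal P_\lambda f)\big\|=\|B\Delta(\xi-\mathcal P_\lambda f)\|\le\frac{3\eta}{1-3\eta}\,\delta<4\eta\delta.\qquad∎$$

---

## Supplement

S.1. *Remainder terms.* In our notation, the quantities of [13, Remark 3.1 and Section S.2] are as follows. Let $\tau=\sqrt{\log1.5}$ and $z=c_Kc_0^{-m}h^{m-1/2}$, where $c_0>0$ is a metric entropy constant whose value is irrelevant here. Then
$$A(h)=\frac{32\sqrt6}{\tau z}\int_0^z\sqrt{\log\big(1+e^{x^{-1/m}}\big)}\,dx+\frac{40\sqrt6}\tau\sqrt{\log\big(1+e^{2(2z)^{-1/m}}\big)}.$$
With all functions evaluated at $t$,
$$\begin{aligned}
R_{0,n}&=\Big(\frac{\kappa+\sqrt\kappa}{\sqrt2\,n^{3/2}}+\frac{6\sqrt2\,\kappa h}{n^{5/2}}\Big)\sqrt t+\Big(\frac{2^{1/4}}{n^{7/4}}+\frac8{2^{1/4}n^{5/4}}\Big)\sqrt\kappa\,t^{3/4}+\Big(\frac4n+R_{3,n}^2+\frac{8\kappa}{n^{3/2}}+\frac{2\kappa}{n^2}\Big)t,\\
R_{1,n}&=R_{0,n}+2R_{3,n}\big(\sqrt{N/n}+s+R_{0,n}\big),\\
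R_{2,n}&=\frac2n(t^{3/4}+t)+R_{0,n}+R_{3,n}^2+2R_{3,n}\big(1+\sqrt{N/n}+s+R_{0,n}\big).
\end{aligned}$$
Since $\log2>\tau^2$, the second term of $A(h)$ exceeds $40\sqrt6>96$. The other bounds in (3.3) follow from $R_{0,n}\ge4t/n+tR_{3,n}^2$.

S.2. *The two conditions cannot be dropped.* These examples support Remark 3.1 and are not used in any proof above.

*An unrestricted null function.* Let $v$ be the Legendre polynomial of degree $m$ on $\mathbb I$. It is orthogonal to the kernel of $\mathcal P_\lambda$, which consists of the polynomials of degree less than $m$. Since $\Sigma$ is compact, $\mathcal P_\lambda=I-\Sigma$ has closed range, so $v=\mathcal P_\lambda u$ for some $u$.

Take $f=f_0=cu$. Then $\mu=cB\Delta v$, and $\langle1,\Delta v\rangle=n^{-1}\sum_iv(X_i)\ne0$ almost surely. Hence $\widetilde T_{n,\lambda}\to\infty$ almost surely on $\mathcal E_M$ as $c\to\infty$, whereas $d_n$ does not depend on $c$. The lower limit of the Type I error is at least $1-2e^{-M}$, which exceeds $15e^{-M}$ for $M\ge3$.

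*An unrestricted separation.* Fix $m\ge100$, and let $n\to\infty$ with
$$f_0=0,\qquad h=n^{-1/m},\qquad M=n^{0.95},\qquad L=n^{0.55}.$$
Then $\sqrt\lambda=1/n$ and $\kappa\lesssim n^{0.01}$. Since $c_K\ge\sqrt h$, we have $z\gtrsim h^m$ and $A(h)\lesssim h^{-1/2}\le n^{0.005}$. So the two sample size conditions of Theorem 3.4 hold for large $n$.

The formulas in Section S.1 give $d_n\ge MR_{3,n}(M)^2\ge M^3/n^2=n^{0.85}$. They also give $R_{3,n}(L)\lesssim n^{-0.43}$ and $R_{2,n}(L)\lesssim n^{-0.31}$. Therefore
$$\theta:=\rho_n-\sqrt{d_n}+n^{-0.735}=\sqrt{2L/n}+O(n^{-0.735}).$$

Let $u(x)=\sqrt{12}(x-\frac12)$ and $f=\rho_nu$, so that $J(f)=0$ and $\|f\|=\rho_n$. On $\mathcal E_{2L}$ we have $\mu=f$, and
$$\widetilde T_{n,\lambda}=\rho_n^2+2\rho_n\langle u,Z\rangle+\|Z\|^2-N/n.$$
By Step 1 and (5.6) with $t=2L$, outside an event of probability $4e^{-2L}$, both $\mathcal E_{2L}$ and $\|Z\|^2-N/n\le n^{-0.31}$ hold. If in addition $\langle u,Z\rangle<-\theta$, then $-N/n\le\widetilde T_{n,\lambda}<d_n$, and the test accepts.

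Since $\mathcal P_\lambda u=0$, we have $1=\langle Bu,\widehat\Sigma u\rangle$. The Cauchy–Schwarz inequality then gives $1\le\langle u,Cu\rangle\langle u,\widehat\Sigma u\rangle$. So the conditional variance of $\langle u,Z\rangle$ is at least $1/S$, where $S=\sum_iu(X_i)^2\le3n$.

The standard normal tail satisfies $\bar\Phi(x)\gtrsim(1+x)^{-1}e^{-x^2/2}$ for $x\ge0$, and $\operatorname{Var}\{u(X)^2\}=4/5$. Hence
$$E\,\bar\Phi(\theta\sqrt S)\gtrsim\frac1n\Big(Ee^{-\theta^2u(X)^2/2}\Big)^n=\frac1n\exp\Big(-\frac{n\theta^2}2+\frac{n\theta^4}{10}+O(n\theta^6)\Big).$$
Here $n\theta^2/2=L+O(n^{0.04})$, $n\theta^4\sim4n^{0.1}$ and $n\theta^6\to0$. The Type II error at $f$ is therefore at least
$$\exp\{-L+(0.4+o(1))n^{0.1}\}-O(e^{-2L}),$$
which exceeds $30e^{-L}$ for large $n$.
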